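\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Minimal graphs with infinite boundary values]{Minimal graphs with infinite boundary values\\ and a problem of Nitsche}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension $n\ge2$ the minimal surface equation has a solution in the unit ball whose radial limits are infinite almost everywhere. For $n=2$ this is due to Collin and Rosenberg, in answer to a question of Nitsche. In fact, a generic solution has finite limits only on a set of Hausdorff dimension at most $n-2$, and the same is true in a smooth bounded domain exactly when the domain is mean convex. In the opposite direction, every solution in the disc has finite radial limits on a dense set. We also determine, up to null sets, the sets on which the limits can be infinite.
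\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary values of solutions to the minimal surface equation
\begin{equation}\label{e.mse}
\dive\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. A solution is any function $u\in C^2(\Omega)$ satisfying~\eqref{e.mse}. No growth condition is imposed near the boundary.

In 1965 Nitsche~\cite{Nitsche} asked whether Fatou's theorem holds for solutions in the unit disc, and how large the set without radial limits can be. If the values $\pm\infty$ are allowed, then limits exist almost everywhere; see Miklyukov~\cite{Miklyukov} for the plane and Collin and Rosenberg~\cite{CR} for the ball in any dimension. For $n=2$, Collin and Rosenberg also constructed a solution whose radial limits are finite only on a set of measure zero. Espinar and Rosenberg~\cite{ER} carried the example over to geodesic discs in Hadamard surfaces.

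These examples are limits of Jenkins--Serrin graphs~\cite{JS66}, which take the values $\pm\infty$ on the sides of inscribed polygons. The existence of such a graph is decided by finitely many conditions on side lengths, and this is special to the plane. To our knowledge it has remained open whether the limits can be infinite almost everywhere when $n\ge3$. Our main result, Theorem~\ref{t.main}, settles this problem and identifies the smooth bounded domains in which such solutions exist. For the ball it reads as follows.

\begin{corollary}\label{c.ball}
For every $n\ge2$ there is a solution of~\eqref{e.mse} in the unit ball of $\R^n$ whose radial limit is $+\infty$ on a set of half the measure of the sphere, and $-\infty$ on another such set. The set where it has a finite radial limit has Hausdorff dimension at most $n-2$. Every solution in the ball is a locally uniform limit of solutions with these properties.
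\end{corollary}

For $n=2$ this reduces the null set of~\cite{CR} to a set of dimension zero. That set cannot be removed altogether: by Theorem~\ref{t.plane}, every solution in the disc has finite radial limits at a dense set of points. For $n\ge3$ we do not know whether a finite radial limit must exist, nor whether the bound $n-2$ is optimal.

The construction uses only the classical Dirichlet problem with continuous data. Suppose that the data oscillate rapidly above and below a smooth solution $v$. We show that the new solution has almost the same gradient as $v$ in the interior, provided that the \emph{sign} of the perturbation has, on average, the value of the boundary flux of $v$. The size of the perturbation plays no role. We can therefore make the boundary values arbitrarily large, outside a thin neighbourhood of a set of dimension $n-2$, with almost no change on a given compact set.

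Rapidly oscillating data were used by Wolff~\cite{Wolff} to disprove Fatou's theorem for $p$-harmonic functions. The scheme of enlarging the boundary modulus by perturbations that are small inside is familiar from the construction of inner functions in the complex ball by Aleksandrov and L\o w; see~\cite{Rudin}. Our energy estimate is based on the relaxed form of the Dirichlet problem for the area, as in~\cite[Chapter~14]{Giusti}.

Section~\ref{s.notation} fixes the notation and collects the classical facts that we need. Section~\ref{s.approx} contains the approximation results, from which the main theorem is derived in Section~\ref{s.main}. Finite limits in the disc are treated in Section~\ref{s.plane}. In Section~\ref{s.applications} we prescribe the modulus of the boundary values, and show that limits can fail to exist on any given null set.

\section{Notation and preliminaries}\label{s.notation}

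\subsection{Basic notation and Hausdorff content}
Throughout, $\Omega\subset\R^n$ is a bounded connected open set with $C^\infty$ boundary, outer unit normal $\nu$ and surface measure $\sigma$. The sum of the principal curvatures of $\bdry\Omega$ is denoted by $H$, with $H=n-1$ for the unit ball. We call $\Omega$ \emph{mean convex} if $H\ge0$ everywhere.

For $\xi\in\bdry\Omega$ and $t\ge0$ we write
\[
\xi_t=\xi-t\nu(\xi),\qquad \Omega_t=\{x\in\Omega:\dist(x,\bdry\Omega)>t\}.
\]
Fix $t_0>0$ so that $(\xi,t)\mapsto\xi_t$ is a diffeomorphism of $\bdry\Omega\times[0,t_0]$ onto $\overline\Omega\setminus\Omega_{t_0}$. Its Jacobian, and that of $\xi\mapsto\xi_t$, is $1+O(t)$. The \emph{normal limit} of $u$ at $\xi$ is
\[
u^*(\xi)=\lim_{t\to0+}u(\xi_t)\in[-\infty,\infty],
\]
when it exists. In a ball it is the radial limit. We also set
\[
\mathcal B(u)=\Big\{\xi\in\bdry\Omega:\sup_{0<t\le t_0}|u(\xi_t)|<\infty\Big\}.
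\]
This set contains every point at which $u^*$ exists and is finite.

For $\lambda>0$, the Hausdorff content $\Ha^\lambda_\infty(E)$ is the infimum of $\sum_i r_i^\lambda$ over all finite or countable covers of $E$ by open balls $B(x_i,r_i)$. The Hausdorff dimension $\dim E$ is the infimum of those $\lambda$ for which the content vanishes.

\subsection{The Dirichlet problem}
Put $W(p)=\sqrt{1+|p|^2}$ and
\[
Tu=\frac{\nabla u}{W(\nabla u)},\qquad A(u;G)=\int_G W(\nabla u)\,dx .
\]
Then~\eqref{e.mse} says that $\dive Tu=0$, and we have
\begin{equation}\label{e.T}
|Tu|<1,\qquad Tu\cdot\nabla u\ge|\nabla u|-1 .
\end{equation}
Let $\Sol(\Omega)$ be the set of all solutions, with the topology of locally uniform convergence. We use the comparison principle and the following two theorems.

First, a locally bounded sequence in $\Sol(\Omega)$ has a subsequence converging in $C^2_{\rm loc}(\Omega)$ to a solution~\cite[Corollary~16.7]{GT}. In particular $\Sol(\Omega)$ is closed in $C(\Omega)$, and so it is completely metrizable.

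Second, let $\Omega$ be mean convex. By a theorem of Jenkins and Serrin~\cite{JS68}, every $f\in C(\bdry\Omega)$ is the boundary function of a unique solution $Pf\in\Sol(\Omega)\cap C(\overline\Omega)$, and $Pf\in C^2(\overline\Omega)$ if $f$ is smooth; see also~\cite[Theorems~14.14 and~16.8]{GT}. By comparison, $P$ preserves order and
\begin{equation}\label{e.contraction}
\sup_\Omega|Pf_1-Pf_2|\le\sup_{\bdry\Omega}|f_1-f_2| .
\end{equation}

\subsection{Existence of limits}
The almost everywhere existence of limits in the next lemma is the Fatou theorem of~\cite{Miklyukov,CR}. We give the short proof, since the other two assertions come from the same identity.

\begin{lemma}\label{l.fatou}
Let $u\in\Sol(\Omega)$. Then $u^*$ exists $\sigma$-almost everywhere, and each of the sets $E^\pm=\{u^*=\pm\infty\}$ has measure at most $\sigma(\bdry\Omega)/2$. Moreover, for real $a<b$,
\begin{equation}\label{e.slab}
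\int_{\{a<u<b\}}Tu\cdot\nabla u\,dx\le(b-a)\,\sigma(\bdry\Omega).
\end{equation}
\end{lemma}

\begin{proof}
If $\chi$ is bounded, nondecreasing and Lipschitz, the divergence theorem gives
\begin{equation}\label{e.test}
\int_{\Omega_t}\chi'(u)\,Tu\cdot\nabla u\,dx
=\int_{\bdry\Omega_t}\chi(u)\,Tu\cdot\nu
\le(1+Ct)\int_{\bdry\Omega}|\chi(u(\xi_t))|\,d\sigma .
\end{equation}
The choice $\chi(s)=\min\{(s-a)_+,b-a\}$ yields~\eqref{e.slab}. The choice $\chi=\arctan$, together with~\eqref{e.T}, shows that $|\nabla\arctan u|$ is integrable. Hence $t\mapsto\arctan u(\xi_t)$ has finite variation for almost every $\xi$, and $u^*(\xi)$ exists.

Now fix a small $\tau>0$, take $k>\max_{\overline\Omega_\tau}u$, and let $\chi(s)=\min\{(s-k)_+,1\}-1$. If $\xi\in E^+$, then $\chi(u(\xi_t))$ passes from $-1$ to $0$ as $t$ decreases from $\tau$ to $0$. We integrate along normals, use~\eqref{e.T}, and let $t\to0$ in~\eqref{e.test} to obtain
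\[
(1-C\tau)\,\sigma(E^+)\le\int_\Omega|\nabla\chi(u)|\,dx
\le|\Omega\setminus\Omega_\tau|+\sigma(\bdry\Omega\setminus E^+).
\]
Letting $\tau\to0$ proves the bound for $E^+$. For $E^-$, consider $-u$.
\end{proof}

\subsection{A barrier}
The following estimate is a form of the classical comparison with a surface of infinite slope; compare Finn~\cite{Finn} and~\cite[\S14.4]{GT}. It needs no information about $u$ on the set $\{d=0\}$.

\begin{lemma}\label{l.barrier}
Let $u\in\Sol(\Omega)$ and let $G$ be a nonempty open set with $\overline G\subset\Omega$. Suppose that $d$ is smooth near $\overline G$, and that $|\nabla d|=1$, $\Delta d\ge c>0$ and $0<d\le h$ in $G$. Then, with $\Gamma=\bdry G\cap\{d>0\}$,
\[
\sup_G u\le\sup_\Gamma u+\sqrt{2h/c}\,.
\]
\end{lemma}

\begin{proof}
Let $a=\sqrt{2/c}$ and $v=-a\sqrt d$. Then $Tv=-\beta\nabla d$ with $\beta=a(a^2+4d)^{-1/2}$, and so
\[
\dive Tv=-\beta\Big(\Delta d-\frac{2}{a^2+4d}\Big)<0\quad\text{in }G .
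\]
Let $x$ be a maximum point of $u-v$ in $\overline G$. If $x\in G$, then $\nabla u=\nabla v$ and $\nabla^2u\le\nabla^2v$ at $x$. This gives $\dive Tu(x)<0$, which is impossible.

Suppose that $x\in\bdry G\setminus\overline\Gamma$. Then $d(x)=0$, and $x$ has a neighbourhood $V$, disjoint from $\Gamma$, for which $V\cap\{d>0\}$ is connected. The latter set meets $G$ and misses $\bdry G$, so it lies in $G$. But $u-v$ has derivative $+\infty$ at $x$ in the direction $\nabla d(x)$, contrary to maximality. Thus $x\in\overline\Gamma$, and $u\le u-v\le\sup_\Gamma u+a\sqrt h$ in $G$.
\end{proof}

\section{Approximation results}\label{s.approx}

In this section $\Omega$ is mean convex, and $x_0\in\Omega$ is a fixed point.

\subsection{Oscillating boundary values}
Let $v\in\Sol(\Omega)\cap C^2(\overline\Omega)$. Its \emph{flux} is the function $g=Tv\cdot\nu\in C^1(\bdry\Omega)$; note that $\max|g|<1$. Let $(f_j)$ be a uniformly bounded sequence in $C(\bdry\Omega)$. We call $\theta$ a \emph{mean sign} of $(f_j-v)$ if there are measurable functions $\theta_j\colon\bdry\Omega\to[-1,1]$ such that $\theta_j\to\theta$ weakly${}^*$ in $L^\infty(\sigma)$ and
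\[
e_j:=\int_{\bdry\Omega}\big(|f_j-v|-\theta_j(f_j-v)\big)\,d\sigma\longrightarrow0 .
\]
A sequence can have several mean signs, because $\theta_j$ is free where $f_j=v$.

\begin{lemma}\label{l.sign}
With the above notation, the following hold locally uniformly in $\Omega$.
\begin{itemize}
\item[(a)] If $g$ is a mean sign of $(f_j-v)$, then $Pf_j-Pf_j(x_0)\to v-v(x_0)$.
\item[(b)] If both $g+\tau$ and $g-\tau$ are mean signs for some constant $\tau>0$, then $Pf_j\to v$.
\item[(c)] If $f_j\to v$ in $L^1(\sigma)$, then $Pf_j\to v$.
\end{itemize}
\end{lemma}

\begin{proof}
The solutions $u_j=Pf_j$ are uniformly bounded. By compactness it is enough to identify the limit $u$ of a subsequence converging in $C^2_{\rm loc}$. Below, $C$ is independent of $j$ and $t$.

Suppose that $g+\tau$ is a mean sign, where $\tau\in\R$. Since $W$ is convex and $\dive Tu_j=0$,
\[
A(u_j;\Omega_s)-A(v;\Omega_s)\le\int_{\Omega_s}Tu_j\cdot\nabla(u_j-v)\,dx
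\le\int_{\bdry\Omega_s}|u_j-v| .
\]
Letting $s\to0$, we obtain
\begin{equation}\label{e.upper}
A(u_j;\Omega)\le A(v;\Omega)+\int_{\bdry\Omega}|f_j-v|\,d\sigma .
\end{equation}
On the other hand, integration along normals gives, for $0<t<t_0$,
\begin{align*}
A(u_j;\Omega\setminus\Omega_t)
&\ge\int_{\bdry\Omega}|f_j(\xi)-u_j(\xi_t)|\,d\sigma-Ct\\
&\ge\int_{\bdry\Omega}\theta_j(\xi)\big(f_j(\xi)-u_j(\xi_t)\big)\,d\sigma-Ct\\
&=\int_{\bdry\Omega}|f_j-v|\,d\sigma-e_j
-\int_{\bdry\Omega}\theta_j(\xi)\big(u_j(\xi_t)-v(\xi)\big)\,d\sigma-Ct .
\end{align*}
When this is subtracted from~\eqref{e.upper}, the integral of $|f_j-v|$ cancels. As $u_j\to u$ in $C^1(\overline\Omega_t)$, it follows that
\begin{equation}\label{e.limit}
A(u;\Omega_t)\le A(v;\Omega_t)+\int_{\bdry\Omega}(g+\tau)\big(u(\xi_t)-v(\xi)\big)\,d\sigma+Ct .
\end{equation}

Consider the function
\[
Q=W(\nabla u)-W(\nabla v)-Tv\cdot\nabla(u-v).
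\]
By strict convexity $Q\ge0$, with equality only where $\nabla u=\nabla v$. Since $u$ is bounded and $v\in C^2(\overline\Omega)$,
\[
\int_{\Omega_t}Tv\cdot\nabla(u-v)\,dx=\int_{\bdry\Omega_t}(u-v)\,Tv\cdot\nu
=\int_{\bdry\Omega}g\,\big(u(\xi_t)-v(\xi)\big)\,d\sigma+O(t).
\]
Thus~\eqref{e.limit} becomes
\begin{equation}\label{e.key}
\int_{\Omega_t}Q\,dx\le\tau\int_{\bdry\Omega}\big(u(\xi_t)-v(\xi)\big)\,d\sigma+Ct .
\end{equation}

In case (a) we have $\tau=0$. Letting $t\to0$ gives $Q\equiv0$, so $u-v$ is constant. In case (b) we add the inequalities~\eqref{e.key} for $\tau$ and $-\tau$, and again find that $u-v$ is a constant $c$. Then~\eqref{e.key} yields $0\le\pm\tau c\,\sigma(\bdry\Omega)$, so $c=0$. Finally, (c) follows from (b) by taking $\theta_j=g\pm\tau$ with $\tau=1-\max|g|$.
\end{proof}

\subsection{Data with two values}
We now move the boundary values of a solution to two prescribed barriers.

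\begin{proposition}\label{p.two}
Let $\varphi,\psi,f_0\in C(\bdry\Omega)$ satisfy $\varphi<\psi$ and $\varphi\le f_0\le\psi$. Let $K\subset\Omega$ be compact, $\lambda>n-2$ and $\eps>0$. Then there is $f\in C(\bdry\Omega)$ with $\varphi\le f\le\psi$ such that
\[
\max_K|Pf-Pf_0|<\eps\qquad\text{and}\qquad
\Ha^\lambda_\infty\big(\{\varphi<f<\psi\}\big)<\eps .
\]
\end{proposition}

\begin{proof}
By~\eqref{e.contraction} we may assume that $f_0$ is smooth and $\varphi<f_0<\psi$. Let $v=Pf_0$, let $g$ be its flux, and fix $\tau_0>0$ with $\max|g|+\tau_0<1$.

\emph{Step 1: the pattern of signs.} By Sard's theorem there is a unit vector $e$ such that $\pm e$ are regular values of the Gauss map $\nu$. The function $\ell(\xi)=\xi\cdot e$ then has finitely many critical points on $\bdry\Omega$. For $|\tau|\le\tau_0$ define
\[
q_{j,\tau}=\sin\big(\tfrac\pi2(g+\tau)\big)-\sin(j\ell).
\]
This function increases with $\tau$. We claim that, for fixed $\tau$,
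\begin{equation}\label{e.weak}
\sign q_{j,\tau}\to g+\tau\quad\text{weakly${}^*$ in $L^\infty(\sigma)$ as }j\to\infty .
\end{equation}
Indeed, the image of $\sigma$ under $\ell$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\Psi(j\ell)$ therefore tends weakly${}^*$ to the mean of $\Psi$, for every bounded periodic Borel function $\Psi$. For a constant $m\in(-1,1)$, the mean of $s\mapsto\sign(\sin(\pi m/2)-\sin s)$ is $m$. We obtain~\eqref{e.weak} by dividing $\bdry\Omega$ into small pieces and bounding $g+\tau$ from above and below by constants on each piece.

\emph{Step 2: the transition set.} Cover the critical points of $\ell$ by open balls with $\sum r_i^\lambda<\eps/2$, and call their union $O$. At the zeros of $q_{j,\tau}$ the quantity $|\cos(j\ell)|$ has a positive lower bound independent of $j$ and $\tau$. Hence there is $j_0$ such that, for $j\ge j_0$ and $|\tau|\le\tau_0$, the tangential gradient of $q_{j,\tau}$ does not vanish at any zero outside $O$. These zeros lie in a $C^1$ manifold of dimension $n-2<\lambda$. Thus $\{q_{j,\tau}=0\}$ is covered by open balls with $\sum r_i^\lambda<\eps$.

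The same balls cover $\{|q_{j,\tau'}|\le\eta\}$ if $\eta$ and $|\tau'-\tau|$ are small. By compactness of $[-\tau_0,\tau_0]$, for each $j\ge j_0$ there is $\eta_j>0$ with
\begin{equation}\label{e.content}
\Ha^\lambda_\infty\big(\{|q_{j,\tau}|\le\eta_j\}\big)<\eps\qquad\text{for all }|\tau|\le\tau_0 .
\end{equation}
Let $a_{j,\tau}$ be $q_{j,\tau}/\eta_j$ truncated to $[-1,1]$, and set
\[
f_{j,\tau}=f_0+(a_{j,\tau})_+(\psi-f_0)-(a_{j,\tau})_-(f_0-\varphi).
\]
Then $\varphi\le f_{j,\tau}\le\psi$ and $\sign(f_{j,\tau}-f_0)=\sign q_{j,\tau}$. The map $\tau\mapsto f_{j,\tau}$ is nondecreasing and continuous in the supremum norm. By~\eqref{e.content}, every $f_{j,\tau}$ satisfies the required content estimate.

\emph{Step 3: fixing the additive constant.} For $0<\tau\le\tau_0$, let $m_{j,\tau}$ be the pointwise median of $f_{j,-\tau}$, $f_0$ and $f_{j,\tau}$. Where $m_{j,\tau}>f_0$, both functions $q_{j,\pm\tau}$ are positive, and where $m_{j,\tau}<f_0$, both are negative. By~\eqref{e.weak}, both $g+\tau$ and $g-\tau$ are mean signs of $(m_{j,\tau}-v)_j$. Lemma~\ref{l.sign}(b) gives $Pm_{j,\tau}\to v$ as $j\to\infty$.

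We can therefore choose $\tau_k\to0$ and $j_k\to\infty$ with $Pm_{j_k,\tau_k}(x_0)\to v(x_0)$. Since $f_{j,-\tau}\le m_{j,\tau}\le f_{j,\tau}$, comparison, \eqref{e.contraction} and the intermediate value theorem provide $\tau_k'\in[-\tau_k,\tau_k]$ such that the functions $h_k=f_{j_k,\tau_k'}$ satisfy
\[
Ph_k(x_0)=Pm_{j_k,\tau_k}(x_0)\longrightarrow v(x_0).
\]
For each fixed $\tau\in(0,\tau_0]$ and all large $k$, the function $\sign(h_k-f_0)$ lies between $\sign q_{j_k,-\tau}$ and $\sign q_{j_k,\tau}$. By~\eqref{e.weak} it tends weakly${}^*$ to $g$. Lemma~\ref{l.sign}(a) now shows that $Ph_k\to v$ locally uniformly, and we take $f=h_k$ with $k$ large.
\end{proof}

\subsection{Approximation of arbitrary solutions}
In a ball the next statement follows by dilation. In general we truncate the boundary values.

\begin{proposition}\label{p.dense}
The set $\{Pf:f\in C^\infty(\bdry\Omega)\}$ is dense in $\Sol(\Omega)$.
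\end{proposition}

\begin{proof}
Let $u\in\Sol(\Omega)$, and let $u_k$ be its truncation to $[-k,k]$. By Lemma~\ref{l.fatou}, $u_k^*$ exists almost everywhere. Choose a smooth $f_k$ with $\int|f_k-u_k^*|\,d\sigma<1/k$, and put $v_k=Pf_k$. The field $Tv_k-Tu$ is divergence free and bounded by $2$, so
\[
\limsup_{t\to0}\int_{\Omega_t}(Tv_k-Tu)\cdot\nabla(v_k-u_k)\,dx\le\frac2k .
\]
On $\{|u|<k\}$ the integrand is nonnegative. Almost everywhere on $\{|u|\ge k\}$ it equals $(Tv_k-Tu)\cdot\nabla v_k$, which is at least $-1$ by~\eqref{e.T}. Consequently
\[
\int_{\{|u|<k\}}(Tv_k-Tu)\cdot\nabla(v_k-u)\,dx\le\frac2k+|\{|u|\ge k\}|\longrightarrow0 .
\]
On a compact subset of $\Omega$ the gradient of $u$ is bounded. There the last integrand is at least $c\min\{|\nabla(v_k-u)|,|\nabla(v_k-u)|^2\}$ with $c>0$, because $W$ is convex and uniformly convex on bounded sets. Hence $\nabla v_k\to\nabla u$ in $L^1_{\rm loc}(\Omega)$.

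Suppose that $\overline B(x,2r)\subset\Omega$ and that $v_k$ has oscillation $L$ on $B(x,r)$. The graph of $v_k$ over $B(x,r)$ contains at least $L/(2r)$ points whose heights differ pairwise by at least $2r$. By the monotonicity formula~\cite[\S17]{Simon}, the ball of radius $r$ about each of these points contains area at least $\omega_nr^n$ of the graph, where $\omega_n$ is the volume of the unit ball of $\R^n$. Thus $L\le Cr^{1-n}A(v_k;B(x,2r))$, which is bounded in $k$.

It follows that the solutions $v_k-v_k(x_0)+u(x_0)$ are locally bounded. Each of their limit points has the same gradient as $u$ and agrees with $u$ at $x_0$. So they converge to $u$.
\end{proof}

\section{Main theorem}\label{s.main}

Recall that a subset of $\Sol(\Omega)$ is residual if it contains a countable intersection of open dense sets. By Baire's theorem such a set is dense.

\begin{theorem}\label{t.main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary. The following conditions are equivalent:
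\begin{itemize}
\item[(1)] $\Omega$ is mean convex;
\item[(2)] the solutions $u$ with $\dim\mathcal B(u)\le n-2$ form a residual subset of $\Sol(\Omega)$;
\item[(3)] some $u\in\Sol(\Omega)$ has $|u^*|=\infty$ almost everywhere on $\bdry\Omega$.
\end{itemize}
Every solution as in (2) or (3) satisfies
\begin{equation}\label{e.half}
\sigma(\{u^*=+\infty\})=\sigma(\{u^*=-\infty\})=\tfrac12\sigma(\bdry\Omega).
\end{equation}
\end{theorem}

The necessity of mean convexity comes from the following local fact.

\begin{lemma}\label{l.concave}
If $\xi\in\bdry\Omega$ and $H(\xi)<0$, then $\xi\in\mathcal B(u)$ for every $u\in\Sol(\Omega)$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\xi=0$ and $\Omega$ is locally $\{x_n>\phi(x')\}$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. Then $\Delta\phi(0)=H(\xi)<0$. Let $\phi_1=\phi+\eta|x'|^2$, where $\eta>0$ is so small that $\Delta\phi_1(0)<0$. Let $d$ be the signed distance to the graph of $\phi_1$, positive above it.

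Since $\Delta d(0)=-\Delta\phi_1(0)>0$, there are $\delta,c>0$ such that $d$ is smooth and $\Delta d\ge c$ near $\overline B(0,\delta)$, and
\[
\overline B(0,\delta)\cap\{d\ge0\}\subset\Omega\cup\{0\}.
\]
In particular $L=\bdry B(0,\delta)\cap\{d\ge0\}$ is a compact subset of $\Omega$. Apply Lemma~\ref{l.barrier} to $\pm u$, with the function $d-\eps$ and the set $B(0,\delta)\cap\{d>\eps\}$. Letting $\eps\to0$, we find that $|u|\le\max_L|u|+\sqrt{2\delta/c}$ in $B(0,\delta)\cap\{d>0\}$. This set contains $\xi_t$ for all small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Assume (1). For $k\ge1$ let $\lambda_k=n-2+1/k$. Let $\mathcal G_k$ consist of those $u\in\Sol(\Omega)$ for which there is $t\in(0,t_0)$ with
\begin{equation}\label{e.Gk}
\Ha^{\lambda_k}_\infty\big(\{\xi\in\bdry\Omega:|u(\xi_t)|\le k\}\big)<1/k .
\end{equation}
If $O$ is the union of a family of open balls witnessing~\eqref{e.Gk}, then $|u(\xi_t)|>k$ on the compact set $\bdry\Omega\setminus O$. This persists under perturbations that are small on $\bdry\Omega_t$, so $\mathcal G_k$ is open.

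To see that $\mathcal G_k$ is dense, it suffices by Proposition~\ref{p.dense} to approximate a solution $Pf_0$ on a compact set $K$. Take a constant $M>\max\{k,\max|f_0|\}$, and apply Proposition~\ref{p.two} with $\psi=M$, $\varphi=-M$, $\lambda=\lambda_k$ and any $\eps<1/k$. The resulting solution $u=Pf$ is within $\eps$ of $Pf_0$ on $K$. Moreover $|u|=M$ on $\bdry\Omega\setminus O$, where $O$ is a union of open balls with $\sum r_i^{\lambda_k}<1/k$. As $u$ is continuous on $\overline\Omega$, inequality~\eqref{e.Gk} holds for small $t$.

Let $u\in\bigcap_k\mathcal G_k$. The set $\mathcal B(u)$ is the union of the sets
\[
B_m=\{\xi\in\bdry\Omega:|u(\xi_t)|\le m\text{ for all }t\in(0,t_0]\},\qquad m\ge1 .
\]
For every $k\ge m$, the set $B_m$ has a cover with $\sum r_i^{\lambda_k}<1/k$, and all radii in this cover are less than one. Given $\lambda>n-2$, we thus have $\Ha^\lambda_\infty(B_m)<1/k$ for all large $k$. Hence $\dim B_m\le n-2$ for each $m$, and (2) follows.

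If $\dim\mathcal B(u)\le n-2$, then $\sigma(\mathcal B(u))=0$, and Lemma~\ref{l.fatou} shows that $|u^*|=\infty$ almost everywhere. So (2) implies (3). The same lemma gives~\eqref{e.half}, since the two sets cover almost all of $\bdry\Omega$ and neither has more than half its measure.

Finally, if (1) fails, then $\{H<0\}$ has positive measure. By Lemma~\ref{l.concave} no solution has an infinite normal limit at a point of this set, so (3) fails.
\end{proof}

Corollary~\ref{c.ball} is the case of the unit ball.

\section{Finite limits in the plane}\label{s.plane}

Let $\D$ be the unit disc in $\R^2$. By Theorem~\ref{t.main}, the set where a generic solution in $\D$ has finite radial limits has dimension zero. We now show that this set is never empty.

\begin{theorem}\label{t.plane}
Every $u\in\Sol(\D)$ has finite radial limits on a dense subset of $\bdry\D$.
\end{theorem}

Call $s\in\R$ \emph{good} if it is a regular value of $u$ and $\{u=s\}$ has finite length. Almost every $s$ is good, by Sard's theorem, the coarea formula, \eqref{e.T} and~\eqref{e.slab}. A component of a good level set will be called a \emph{good curve}. By the maximum principle it is not a closed curve. Having finite length, it has two endpoints on $\bdry\D$, possibly equal, and it divides $\D$ into two components.

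The last step of the next proof uses isothermal coordinates and a length--area estimate, as in the work of Elcrat and Lancaster~\cite{EL} and Entekhabi and Lancaster~\cite{EnL} on limits at corners.

\begin{proposition}\label{p.endpoint}
If $\xi$ is an endpoint of a good curve, then $u$ has a finite radial limit at $\xi$.
\end{proposition}

\begin{proof}
Assume that $\xi=(1,0)$, and let $R=[0,1)\times\{0\}$. Let $s_0$ be the value of $u$ on the given curve. For a small $\delta_0\in(0,1)$, a terminal arc $\gamma$ of this curve is a crosscut of $U=\D\cap B(\xi,\delta_0)$ joining a point of $\D\cap\bdry B(\xi,\delta_0)$ to $\xi$. It divides $U$ into two domains $U^\pm$ with $\bdry U^\pm\cap\bdry\D\subset\{\pm x_2\ge0\}$.

\emph{Step 1: a bound on the radius.} Let $0<\delta\le\delta_0$ and $a=(1,\delta)$, and let $G\subset U^+\cap B(\xi,\delta)$ be open. We claim that, for $s\in\R$ and $z\in G\cap R$,
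\begin{equation}\label{e.lens}
|u(z)-s|\le\sup\big\{|u(x)-s|:x\in(\bdry G\cap\D)\setminus B(a,\delta)\big\}+2\delta .
\end{equation}
A point $x\in\bdry G\cap\bdry\D$ has the form $(\cos\vartheta,\sin\vartheta)$ with $0\le\vartheta\le\pi/3$ and $2\sin(\vartheta/2)\le\delta$. Therefore
\[
|x-a|^2-\delta^2=2\sin\vartheta\,\big(\tan(\vartheta/2)-\delta\big)\le0,
\]
with strict inequality unless $x=\xi$. So $G_\eps=G\setminus\overline B(a,\delta+\eps)$ has closure in $\D$, and it contains $z$ if $\eps>0$ is small. The function $d(x)=|x-a|-\delta-\eps$ satisfies $0<d\le\delta$ and $\Delta d\ge1/(2\delta)$ in $G_\eps$. Lemma~\ref{l.barrier}, applied to $\pm(u-s)$, gives~\eqref{e.lens}. The same estimate holds for subsets of $U^-$, with $a=(1,-\delta)$.

Take $G=U^\pm$ and $\delta=\delta_0$. The supremum in~\eqref{e.lens} is then over a subset of the union of $\gamma$ and a compact subset of $\D$. It follows that $u$ is bounded on $R$.

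\emph{Step 2: oscillation along the radius.} Suppose that the radial limit does not exist. Choose a good value $s\ne s_0$ which is also a regular value of $u|_R$, and which lies strictly between the lower and upper radial limits. There is $\eta>0$ such that $R$ contains points $z,z'$ arbitrarily close to $\xi$ with $u(z)>s+\eta$ and $u(z')<s-\eta$. Fix $\delta<\min\{\delta_0,\eta/2\}$, and take $z,z'\in B(\xi,\delta/2)$.

The segment $[z,z']$ crosses $\{u=s\}$ transversally an odd number of times. Hence some component $\beta$ of this level set separates $z$ from $z'$.

Assume that $\beta\subset B(\xi,\delta)$. Since $\D\setminus B(\xi,\delta)$ is connected, one component $G$ of $\D\setminus\beta$ lies in $B(\xi,\delta)$. The arc $\gamma$ misses $\beta$ and leaves $B(\xi,\delta)$, so it misses $G$. Thus $G$ lies in $U^+$ or in $U^-$. By~\eqref{e.lens} we have $|u-s|\le2\delta<\eta$ on $G\cap R$. This is impossible, since $G$ contains $z$ or $z'$.

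Consequently $\beta$ has length at least $\delta/2$. Only finitely many components of $\{u=s\}$ are that long. Letting $z,z'\to\xi$, we find a single component that meets $R$ in a sequence tending to $\xi$. We do this for two values $s_1<s_2$, and call the resulting curves $\beta_1$ and $\beta_2$.

\emph{Step 3: isothermal coordinates.} The graph of $u$ is simply connected and carries the nonconstant bounded harmonic function $x_1$. It therefore has a conformal parametrization $(X_1,X_2,X_3)$ by the unit disc, and the functions $X_i$ are harmonic. Let $\Gamma$ be the curve in the parameter disc that corresponds to $R$. It tends to the unit circle, and $X_2=0$ on $\Gamma$.

We claim that $\Gamma$ converges to a point $p$ of the circle. Otherwise its argument has no finite limit, and there is an open arc $I$ such that every radius ending in $I$ meets $\Gamma$ arbitrarily close to the circle. The bounded harmonic function $X_2$ then has radial limit zero almost everywhere on $I$, so it extends harmonically across $I$. Its zeros on each of these radii accumulate at the endpoint. By analyticity it vanishes on all of them, and hence identically, which is absurd.

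The curves corresponding to $\beta_1$ and $\beta_2$ are connected and have $p$ in their closures. Both therefore meet the arc $\D\cap\bdry B(p,r)$ for all $r$ less than some $r_0>0$. If $Y$ is $X_3$ truncated to $[s_1,s_2]$, the Cauchy--Schwarz inequality on these arcs gives
\[
\int_\D|\nabla Y|^2\ge\int_0^{r_0}\frac{(s_2-s_1)^2}{\pi r}\,dr=\infty .
\]
By conformal invariance, however, the left-hand side equals $\int_{\{s_1<u<s_2\}}Tu\cdot\nabla u\,dx$, which is finite by~\eqref{e.slab}. So the radial limit exists, and it is finite by Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.plane}]
Suppose that $u$ has no finite radial limit on an open arc $I\subsetneq\bdry\D$. By Proposition~\ref{p.endpoint}, no good curve ends in $I$.

Let $\xi\in I$ and let $s$ be good. A component of $\{u=s\}$ that comes close to $\xi$ has length at least $\dist(\xi,\bdry\D\setminus I)/2$. There are finitely many such components, and none has $\xi$ in its closure. Thus $u-s$ has constant sign near $\xi$. Since the good values are dense, $u(x)$ has a limit in $[-\infty,\infty]$ as $x\to\xi$ in $\D$. This limit is infinite and depends continuously on $\xi\in I$. We may assume that it is $+\infty$ throughout $I$.

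Let $G$ be the circular segment bounded by a closed subarc of $I$ and its chord. On the chord $u$ has a finite lower bound $m$. Let $\ell$ be an affine function that vanishes on the chord and is positive in $G$. Affine functions are solutions, so comparison gives $u\ge m+k\ell$ in $G$ for every $k>0$. This is a contradiction.
\end{proof}

\section{Applications}\label{s.applications}

We return to a mean convex domain $\Omega\subset\R^n$, $n\ge2$, and describe the sets on which the normal limits can be infinite or can fail to exist.

\subsection{Prescribed modulus}
The following is an analogue for minimal graphs of the theorem on holomorphic functions in the ball with prescribed boundary modulus~\cite{Rudin}. Here the modulus need not be integrable, or even finite.

\begin{theorem}\label{t.modulus}
For every lower semicontinuous $\rho\colon\bdry\Omega\to(0,\infty]$ there is $u\in\Sol(\Omega)$ with $|u^*|=\rho$ almost everywhere.
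\end{theorem}

\begin{proof}
Let $\rho_k$ be positive continuous functions increasing to $\rho$, and let $u_0=0$. We apply Proposition~\ref{p.two} inductively, with $f_0=u_{k-1}|_{\bdry\Omega}$, $\psi=\rho_k$, $\varphi=-\rho_k$ and $\lambda=n-1$. Since $\sigma\le C\Ha^{n-1}_\infty$, we obtain solutions $u_k\in C(\overline\Omega)$ with $|u_k|\le\rho_k$ on $\bdry\Omega$ and
\[
\sigma(\{|u_k|\ne\rho_k\})<2^{-k},\qquad |u_k-u_{k-1}|<2^{-k}\ \text{ on }\overline\Omega_{t_{k-1}} .
\]
After $u_k$ has been chosen, we fix $t_k\in(0,t_{k-1}/2)$ so that $|u_k(\xi_{t_k})-u_k(\xi)|<2^{-k}$ for all $\xi\in\bdry\Omega$.

The sequence converges locally uniformly to a solution $u$, and $|u(\xi_{t_k})-u_k(\xi)|\le2^{1-k}$. By the Borel--Cantelli lemma, $|u(\xi_{t_k})|\to\rho(\xi)$ for almost every $\xi$. Lemma~\ref{l.fatou} completes the proof.
\end{proof}

\begin{corollary}
For every measurable $E\subset\bdry\Omega$ there is $u\in\Sol(\Omega)$ such that $u^*$ is infinite almost everywhere on $E$ and finite almost everywhere on $\bdry\Omega\setminus E$.
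\end{corollary}

\begin{proof}
Choose relatively open sets $U_k\supset E$ with $\sigma(U_k\setminus E)<2^{-k}$, and apply Theorem~\ref{t.modulus} to $\rho=1+\sum_k\mathbf 1_{U_k}$.
\end{proof}

\subsection{Exceptional sets}
If infinite limits are admitted, the set without a limit has measure zero by Lemma~\ref{l.fatou}. There is no other restriction on its size. The proof adapts the classical construction for harmonic functions by nested open sets.

\begin{theorem}\label{t.null}
If $Z\subset\bdry\Omega$ and $\sigma(Z)=0$, then some bounded $u\in\Sol(\Omega)$ has a normal limit at no point of $Z$.
\end{theorem}

\begin{proof}
Let $V\subset\bdry\Omega$ be relatively open, let $L\subset V$ be compact, and let $k\ge1$. We claim that there are $t\in(0,t_0/k)$ and $\delta>0$ such that, for continuous $f$ with $|f|\le1$,
\begin{equation}\label{e.stable}
\int_V(1-f)\,d\sigma<\delta\quad\Longrightarrow\quad Pf(\xi_t)\ge\tfrac12\ \text{ for all }\xi\in L .
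\end{equation}
Take a smooth $f_0$ with $|f_0|\le1$, equal to $1$ on $L$ and to $-1$ outside $V$. Choose $t$ with $Pf_0(\xi_t)\ge3/4$ for $\xi\in L$. If $f$ satisfies the hypothesis of~\eqref{e.stable}, then $\min\{f,f_0\}$ is within $\delta$ of $f_0$ in $L^1(\sigma)$. Since $Pf\ge P\min\{f,f_0\}$, the claim follows from Lemma~\ref{l.sign}(c).

We now define relatively open sets $\bdry\Omega=U_1\supset U_2\supset\dots\supset Z$. Given $U_k$, write it as a countable union of compact sets $L_i\subset V_i\subset U_k$, where each $V_i$ is open and meets only finitely many of the others. Let $t_{k,i}$ and $\delta_i$ be given by~\eqref{e.stable} for $V_i$, $L_i$ and $k$. Choose open sets $O_i$ with $Z\cap V_i\subset O_i\subset V_i$ and
\[
\sigma(O_i)<2^{-i-1}\min\{\delta_l:V_l\cap V_i\ne\emptyset\},\qquad i\ge1 .
\]
Then $U_{k+1}=\bigcup_iO_i$ satisfies $\sigma(U_{k+1}\cap V_i)<\delta_i/2$ for every $i$.

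Let $f=(-1)^k$ on $U_k\setminus U_{k+1}$ and $f=0$ on $\bigcap_kU_k$. Take continuous $f_m$ with $|f_m|\le1$ that converge to $f$ in $L^1(\sigma)$, and let $u$ be a limit point of $(Pf_m)$. For each set $V_i$ of stage $k$ we have $\int_{V_i}(1-(-1)^kf)\,d\sigma<\delta_i$, and the same holds for $f_m$ when $m$ is large. Since $P$ is odd, \eqref{e.stable} yields $(-1)^ku(\xi_{t_{k,i}})\ge1/2$ for $\xi\in L_i$.

Every $\xi\in Z$ belongs to some $L_i$ at each stage $k$. Hence $u(\xi_t)$ has upper limit at least $1/2$ and lower limit at most $-1/2$ as $t\to0$.
\end{proof}

\end{document}
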